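\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Rm}{\operatorname{Rm}}

\title[A short proof of the classification of toric instantons]
{A short proof of the classification of scalar-flat toric K\"ahler instantons in dimension 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Weber's classification of the scalar-flat toric K\"ahler 4-manifolds that have a closed moment polygon, slowly decaying action fields, or quickly decaying curvature.
The main step is to show that a natural holomorphic function $z$ on the polygon is a global coordinate.
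We do this by applying the maximum principle to the single function $|z+2R|+|z|-|2z+R|-R$.
The classical Liouville theorem on $\R^5$ then determines the momentum functions.
\end{abstract}

\maketitle

\section{Introduction}

A toric K\"ahler 4-manifold $(M^4,J,g,\X^1,\X^2)$ is a connected K\"ahler surface with two Killing fields that generate an effective Hamiltonian action of a 2-torus.
We also allow a proper action of a covering group of the torus, and the fields may be any basis of the Lie algebra.
The orbit space $\Sigma$, with its quotient metric $g_\Sigma$, is called the \emph{reduction}.
The momentum functions $\varphi=(\varphi^1,\varphi^2)$ map it into the plane.

Weber \cite{W} classified the scalar-flat metrics whose reduction is a closed polygon.
He applied this to complete manifolds whose ends satisfy one of two conditions, in which $r$ is the distance from a base point and is assumed large:
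\begin{itemize}
\item[A1)] $\sqrt{|\X^1|^2+|\X^2|^2}>\kappa\,r^{-1+\epsilon}$ for some $\kappa,\epsilon>0$;
\item[A2)] $|\Rm|<(2-\epsilon)r^{-2}$ for some $\epsilon>0$.
\end{itemize}
This paper proves the same classification using only classical facts about harmonic functions and elliptic equations.

\subsection{Statement of hypotheses}

As in \cite{W}, the main theorem concerns $\Sigma$ alone, and assumes neither completeness nor the existence of a parent manifold.
Let $(\Sigma,g_\Sigma)$ be a Riemannian surface with corners, identified with a subset of the plane by a homeomorphism $\varphi$ that takes corners to vertices.
Smoothness at the boundary refers to the structure of $\Sigma$ as a surface with corners.
\begin{itemize}
\item[A)] $\Sigma$ is a closed, convex, unbounded polygon with finitely many edges.
\item[B)] $\partial\Sigma$ is nonempty and connected.
\item[C)] $g_\Sigma$ is positive definite, smooth up to the edges, and Lipschitz at the corners.
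\item[D)] $\varphi$ is smooth up to the edges and $C^1$ at the corners.
\item[E)] $d\varphi$ has rank $2$ in the interior, $1$ on edges and $0$ at vertices, and $[\nabla\varphi^1,\nabla\varphi^2]=0$.
\item[F)] The function $y=|d\varphi^1\wedge d\varphi^2|$ is harmonic.
\end{itemize}
Condition (D) of \cite{W} also asks that the edges be geodesic, which we do not need.
The case of empty boundary is treated separately and under a completeness assumption, both there and here.

Orient $\Sigma$ by $d\varphi^1\wedge d\varphi^2$, and choose $x$ so that $z=x+iy$ is holomorphic in the interior.
This is the \emph{volumetric normal function}.
We shall see that $\varphi$ traverses each edge at a constant speed $|\partial\varphi/\partial x|$, called the \emph{label} of the edge.
On a parent manifold, the label is the reciprocal of the rate at which the unit combination of $\X^1,\X^2$ that vanishes over the edge rotates the normal plane.

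\subsection{Statement of results}

Write $\HH=\{y>0\}\subset\C$.

\begin{proposition}[Volumetric normal coordinates, {\it cf.} {\cite[Proposition 1.3]{W}}]\label{PropZ}
Under (A)--(F), $z$ is a homeomorphism of $\Sigma$ onto $\overline\HH$ and is biholomorphic in the interior.
\end{proposition}

List the edges $l_0,\dots,l_d$ and the vertices $p_1,\dots,p_d$ in the direction that keeps $\Sigma$ on the left.
Given labels $s_j>0$, let $v_j$ be the vector of length $s_j$ pointing along $l_j$ in this direction.
When $d\ge1$, set $x_1=0$ and $x_{j+1}=x_j+|p_{j+1}-p_j|/s_j$, and define
\begin{equation}\label{EqGamma}
\Gamma(z)=p_1+xv_0+\frac12\sum_{j=1}^d\big(x-x_j+|z-x_j|\big)(v_j-v_{j-1}).
\end{equation}
The recession cone of $\Sigma$ is then
\[
\mathcal C=\{c\in\R^2:\det(v_j,c)\ge0\text{ for all }j\}
=\{\beta v_d-\alpha v_0:\alpha,\beta\ge0\}.
\]

\begin{theorem}[Classification of polygon metrics, {\it cf.} {\cite[Theorems 1.6--1.8]{W}}]\label{ThmMain}
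Fix a polygon satisfying (A) and (B), and labels $s_0,\dots,s_d$.
The metrics that satisfy (C)--(F) and have these labels are exactly
\begin{equation}\label{EqMetric}
g_\Sigma=y^{-1}\det(\varphi_x,\varphi_y)\,(dx^2+dy^2),
\end{equation}
where $\varphi:\overline\HH\to\Sigma$ is as follows.
If $d\ge1$, then
\begin{equation}\label{EqGeneral}
\varphi=\Gamma(z)+y^2c,\qquad c\in\mathcal C.
\end{equation}
If $d=0$, so that $\Sigma=\{\varphi^2\ge0\}$ after a rigid motion, then
\begin{equation}\label{EqHalf}
\varphi^1=s_0x+(mx+c_1)y^2,\quad \varphi^2=c_2y^2,\qquad m\ge0,\ c_1\in\R,\ c_2>0.
\end{equation}
Thus there are $2$ parameters in the general case, $1$ when the terminal rays are parallel, and $3$ for the half-plane.
If the labels are free, there are $d+3$, $d+2$ and $4$ parameters, respectively.
\end{theorem}

\begin{corollary}[Classification of instantons, {\it cf.} {\cite[Corollary 1.9]{W}}]\label{CorMain}
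Let $M^4$ be a complete scalar-flat toric K\"ahler manifold of finite topology.
Assume that each end satisfies (A1) or (A2), or else that the reduction is closed.
Then the reduction is the plane, or a closed strip, or satisfies (A)--(F), and one of the following holds.
\begin{itemize}
\item[{\it i})] $M^4$ is flat.
\item[{\it ii})] $\Sigma$ is a closed strip.
\item[{\it iii})] Up to scale and covering, $M^4$ is the exceptional half-plane instanton.
\item[{\it iv})] $\Sigma$ has parallel rays, and $g$ lies in the 1-parameter family \eqref{EqGeneral}.
\item[{\it v})] $g$ lies in the 2-parameter family \eqref{EqGeneral}, and $M^4$ is asymptotically spheroidal: it satisfies (A1), and its end is equivariantly a ray times a lens space.
The metric is ALE exactly when $c=0$.
Otherwise it is asymptotic to a Taub-NUT, chiral Taub-NUT, or exceptional Taub-NUT metric.
\end{itemize}
\end{corollary}

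\subsection{The half-plane and quarter-plane models}\label{SubsecModels}

Rescaling $z$, or composing $\varphi$ with an orientation-preserving affine map, changes the metrics only by a constant factor.
In this way \eqref{EqHalf} reduces to the flat solution $(x,\frac12y^2)$ when $m=0$.
When $m>0$ it reduces to $(x+xy^2,\frac12y^2)$, the \emph{exceptional half-plane instanton}.
For $d=1$, \eqref{EqGeneral} reduces to
\begin{equation}\label{EqQuarter}
\varphi=\big(\tfrac12(|z|+x)+\beta y^2,\ \tfrac12(|z|-x)+\alpha y^2\big).
\end{equation}
This is flat $\C^2$ if $\alpha=\beta=0$, and Taub-NUT if $\alpha=\beta>0$.
It is one of Donaldson's \emph{chiral} (or generalized) Taub-NUT metrics \cite{Do2} if $\alpha,\beta$ are positive and unequal, and the \emph{exceptional} Taub-NUT if exactly one of them is zero.

\medskip
{\bf Remark} (Earlier work).
The ansatz is due to Joyce \cite{J} and, in momentum coordinates, to Donaldson \cite{Do1}.
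The metrics of the general case were constructed by Calderbank and Singer \cite{CS} and by Abreu and Sena-Dias \cite{AS}.

Weber proves Proposition \ref{PropZ} with Bessel-function barriers, solutions of degenerate Dirichlet problems, two connectedness lemmas, and separate arguments for injectivity and surjectivity.
He then uses the Liouville theorem of \cite{W2}, which he strengthens with further barriers.
Sena-Dias \cite{S}, following a strategy of Wright, proved uniqueness for smooth manifolds with non-parallel rays and the standard complex structure.
Her route to the global coordinate uses a degree count, uniformization with boundary extension, and Picard's theorem.

The new point here is Lemma \ref{LemConnect}.
One explicit function produces a curve that encloses any given compact set and on which $|z|$ is large, so the argument principle gives injectivity and surjectivity together.
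Such a count is familiar for Weyl coordinates, where prescribed asymptotics supply the curve; see \cite{Wg}, \cite{ADN}.
From \cite{W} we keep three ideas: using momentum functions as barriers to prove that preimages are connected, the linearity of $\varphi$ along edges, and differentiating in $x$ in the half-plane case.
The passage to $\R^5$ is classical \cite{Wa}, and its use in this problem is due to Wright and Sena-Dias \cite{S}.

\subsection{Organization}

Sections \ref{SecReduction} and \ref{SecGlobal}, with \S\S\ref{SubsecLiouville}--\ref{SubsecUnique}, are the entire proof of Theorems 1.6--1.8 of \cite{W}.
In \S\ref{SubsecExist} we check that all the listed metrics occur, a step for which \cite{W} refers to \cite{AS}.

Sections \ref{SecComplete} and \ref{SecAsymptotics} deduce Corollary \ref{CorMain}.
The closedness argument of \cite[Proposition 6.1]{W} concerns the endpoints of edges, and does not address a strip with only one of its two boundary lines.
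Section \ref{SecComplete} excludes that strip by an argument that also handles the case of no edges.
(For the latter case \cite[Theorem 1.1]{W} allows non-negative scalar curvature.
The classification needs only the scalar-flat statement, and that is the one we prove.)

\section{The K\"ahler reduction}\label{SecReduction}

We derive the linear equation satisfied by $\varphi$, and then find the boundary values of $z$.

Put $g^{ij}=\langle\nabla\varphi^i,\nabla\varphi^j\rangle$, so that $\det(g^{ij})=y^2$.
In action-angle coordinates a toric K\"ahler metric is
\begin{equation}\label{EqFour}
g=g_{ij}\,d\varphi^id\varphi^j+g^{ij}\,d\theta_id\theta_j ,
\end{equation}
and its reduction satisfies the local conditions (C)--(E); see \cite{De}, \cite{G}, \cite{Ab}.
The scalar curvature is a nonzero constant multiple of $\triangle_M\log y=y^{-1}\triangle_\Sigma y$, so (F) says that $g$ is scalar-flat.

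Now assume (C)--(F).
The area form of $g_\Sigma$ is $y^{-1}d\varphi^1\wedge d\varphi^2$, which gives \eqref{EqMetric} wherever $z$ is a coordinate.
The frame $\nabla\varphi^1,\nabla\varphi^2$ commutes exactly when its dual coframe $\eta_i=g_{ij}d\varphi^j$ is closed.
Since $\eta_2=y^{-1}{*d\varphi^1}$ and $\eta_1=-y^{-1}{*d\varphi^2}$, this is equivalent to
\begin{equation}\label{EqL}
L\varphi^1=L\varphi^2=0,\qquad\text{where}\quad
Lf=\triangle_\Sigma f-y^{-1}\langle\nabla y,\nabla f\rangle .
\end{equation}
In the interior, $L$ is elliptic and obeys the strong maximum principle.
Because $z$ is holomorphic, $L(\psi\circ z)=0$ for every solution $\psi$ on $\HH$ of
\begin{equation}\label{EqModel}
y(\psi_{xx}+\psi_{yy})=\psi_y .
\end{equation}
The functions $1$, $x$, $y^2$, $xy^2$, and $|z-a|$ with $a\in\R$ solve \eqref{EqModel}.

\begin{lemma}[The outline]\label{LemOutline}
Under (A)--(F), $z$ extends continuously to $\Sigma$ and maps $\partial\Sigma$ homeomorphically onto $\R$.
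The inverse $\gamma:\R\to\partial\Sigma$ is affine over each edge, and keeps $\Sigma$ on its left.
\end{lemma}

\begin{proof}
The function $y$ is the ratio of $d\varphi^1\wedge d\varphi^2$ to the area form, so it is smooth up to the edges.
It is positive in the interior and zero on the boundary, so $dy\ne0$ on the edges by the Hopf lemma.
Hence $(x,y)$ is a smooth oriented chart near any point of an edge, and in this chart $\varphi$ solves \eqref{EqModel}.
Differentiating \eqref{EqModel} in $y$ at $y=0$ gives $\varphi_{xx}=0$.
So $x$ is an increasing affine function along each edge.

A vertex has a closed neighborhood that is mapped onto a closed half-disk by a homeomorphism, conformal in the interior and taking the part in $\partial\Sigma$ to the diameter.
(Use isothermal coordinates for the Lipschitz metric, then the Riemann and Carath\'eodory theorems.)
Schwarz reflection of $y$ shows that $z$ is continuous at the vertex.
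Finally $x(\partial\Sigma)=\R$, because the terminal edges are unbounded.
\end{proof}

We normalize $x$ to vanish at $p_1$ when $d\ge1$, and then $\gamma=\Gamma|_\R$.
For $\Sigma=\{\varphi^2\ge0\}$ we normalize so that $\gamma(x)=(s_0x,0)$.

\section{Global behavior of the volumetric normal function}\label{SecGlobal}

Assume (A)--(F).
We first show that bounded solutions of $Lf=0$ are determined by their boundary values, and then apply this to one explicit solution.

\begin{lemma}[Bounded solutions]\label{LemMax}
Let $U$ be an open subset of the interior of $\Sigma$.
If $f\in C(\overline U)$ is bounded, solves $Lf=0$ in $U$, and vanishes on $\partial U$, then $f=0$.
\end{lemma}

\begin{proof}
We may assume $\Sigma\subset\{\varphi^2\ge0\}$.
Suppose $f>0$ somewhere.
For small $\epsilon>0$, the function $h=f-\epsilon\varphi^2$ is positive on a nonempty open set $V=\{h>0\}\subset U$.
It vanishes on $\partial V$, and $\varphi^2$ is bounded on $V$.
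Translate so that $V$ meets the line $\varphi^1=0$, and let $b>0$ be the maximum of $h$ on the compact set $\overline V\cap\{\varphi^1=0\}$.

For $\delta>0$, the function $h-b-\delta|\varphi^1|$ is a solution on each of the sets $V\cap\{\pm\varphi^1>0\}$.
It is non-positive on their boundaries, and, because $\Sigma$ is closed, outside a compact subset of $\Sigma$.
So it is non-positive throughout.
Letting $\delta\to0$, we find that $h$ attains its maximum $b$ inside $V$.
Then $h=b$ on a component of $V$, although $h=0$ on the boundary of that component.
Hence $f\le0$, and likewise $-f\le0$.
\end{proof}

\begin{lemma}[Joining the two rays]\label{LemConnect}
For every $R>0$, the boundary arcs $\gamma\big((R,\infty)\big)$ and $\gamma\big((-\infty,-R)\big)$ lie in the same component of $\{|z|>R\}\subset\Sigma$.
\end{lemma}

\begin{proof}
The function
\[
\psi(z)=|z+2R|+|z|-|2z+R|-R
\]
solves \eqref{EqModel}, and $|\psi|\le4R$.
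It vanishes on the positive real axis.
It also vanishes on the circle $|z|=R$, where $|z+2R|^2=5R^2+4Rx=|2z+R|^2$.
It is not identically zero, since $\psi(-2R)=-2R$.

Let $W$ be the component containing the first arc, and let $U=W\setminus\partial\Sigma$.
If $W$ misses the second arc, then at every point of $\partial U$ either $|z|=R$ or $z\in(R,\infty)$.
Lemma \ref{LemMax} then gives $\psi\circ z=0$ on $U$.
This is impossible, because $z(U)$ is open and $\psi$ is real-analytic on $\HH$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropZ}]
By Lemma \ref{LemConnect}, the two boundary arcs can be joined through the interior of $\Sigma$ by a simple arc on which $|z|>R$.
This arc cuts off a compact topological disk $K_R\subset\Sigma$.
The loop $z(\partial K_R)$ consists of a real interval containing $[-R,R]$ and a return path in $\overline\HH\cap\{|z|>R\}$.
So it winds once around each $\zeta\in\HH$ with $|\zeta|<R$.
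By the argument principle, $z$ takes each such value exactly once in $K_R$, counted with multiplicity.

Every $p\in\Sigma$ lies in $K_R$ for all large $R$.
Indeed $|z|<R$ on the segment from $\gamma(0)$ to $p$, so this segment misses the arc.
Hence every $\zeta\in\HH$ has exactly one preimage in $\Sigma$, and that preimage is simple.
Together with Lemma \ref{LemOutline}, this makes $z:\Sigma\to\overline\HH$ a continuous bijection.
It is proper because $\{|z|<R\}\subset K_R$, so it is a homeomorphism.
\end{proof}

\section{Classification of polygon metrics}\label{SecClass}

We may now regard $\varphi$ as a solution of \eqref{EqModel} on $\overline\HH$ with boundary values $\gamma$.
Subtracting an explicit solution with the same boundary values leaves a problem about harmonic functions.

\subsection{The Liouville theorem}\label{SubsecLiouville}

Write points of $\R^5$ as $(x,Y)$ with $Y\in\R^4$, and put $y=|Y|$, so that $|z|=|(x,Y)|$.
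Note that $y^{-2}$ is locally integrable on $\R^5$.

\begin{lemma}\label{LemLiouville}
\begin{itemize}
\item[a)] If $h\in C(\overline\HH)$ solves \eqref{EqModel} and vanishes on $\R$, then $u=h/y^2$ extends to a harmonic function on $\R^5$.
\item[b)] A harmonic function $u$ on $\R^5$ with $u\ge-C(1+|z|)\,y^{-2}$ is a non-negative constant.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Equation \eqref{EqModel} becomes $u_{xx}+u_{yy}+3y^{-1}u_y=0$, so $u$ is harmonic off the line $Y=0$.
Near that line $u=o(y^{-2})$, locally uniformly in $x$.
Let $\phi$ be a test function, and let $\chi_\epsilon=\chi(y/\epsilon)$ equal $0$ for $y\le\epsilon$ and $1$ for $y\ge2\epsilon$.
Then $\int u\,\triangle(\chi_\epsilon\phi)=0$.
The terms containing derivatives of $\chi_\epsilon$ have size $o(\epsilon^{-4})$ and are supported in a set of volume $O(\epsilon^4)$.
Thus $\int u\,\triangle\phi=0$, and Weyl's lemma applies.

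(b) The average of $(1+|z|)y^{-2}$ over the ball of radius $R$ about a fixed point is $O(1/R)$.
So $u\ge0$ by the mean value property, and $u$ is constant by the classical Liouville theorem.
\end{proof}

\subsection{The classification}\label{SubsecUnique}

Suppose $d\ge1$.
By Lemma \ref{LemLiouville}(a), $u=(\varphi-\Gamma)/y^2$ is an $\R^2$-valued harmonic function on $\R^5$.
Each function $\det(v_j,\varphi)$ is bounded below, because $\Sigma$ lies to the left of $l_j$.
Also $|\Gamma|\le C(1+|z|)$.
By Lemma \ref{LemLiouville}(b), each $\det(v_j,u)$ is a non-negative constant.
The $v_j$ span the plane, so $u$ is a constant $c\in\mathcal C$.
This is \eqref{EqGeneral}.

Suppose $\Sigma=\{\varphi^2\ge0\}$.
The lemma gives $\varphi^2=c_2y^2$, where necessarily $c_2>0$, and $\varphi^1=s_0x+y^2u$ with $u$ harmonic on $\R^5$.
The Jacobian $2c_2y\,\varphi^1_x$ is positive, so $u_x>-s_0y^{-2}$.
Hence $u_x$ is a constant $m\ge0$.
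Then $u-mx$ is a radial harmonic function on all of $\R^4$, and so is constant.
This is \eqref{EqHalf}.

In both cases the metric determines $y$ and the normalized $x$, so different parameters give different metrics on $\Sigma$.

\subsection{Existence}\label{SubsecExist}

To finish Theorem \ref{ThmMain}, we check that each listed $\varphi$ is a homeomorphism onto $\Sigma$ and that \eqref{EqMetric} is a metric with the required boundary behavior.
The rest is then automatic: \eqref{EqMetric} gives $|d\varphi^1\wedge d\varphi^2|=y$, which is (F), and \eqref{EqL} gives the commutation in (E).
For \eqref{EqHalf} everything is evident, since $g_\Sigma=2c_2(s_0+my^2)|dz|^2$.

For \eqref{EqGeneral}, let $A$ be the matrix with columns $\varphi_x,\varphi_y$.
Integrating over each interval on which $\gamma'$ is constant verifies
\[
\varphi_x=\frac{y^2}{2}\int_\R\frac{\gamma'(t)}{|z-t|^3}\,dt,\qquad
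\frac{\varphi_y}{y}=\frac12\int_\R\frac{(t-x)\,\gamma'(t)}{|z-t|^3}\,dt+2c .
\]
In particular $\varphi_x$ is a convex combination of the $v_j$.
Symmetrizing, in the manner of \cite{J} and \cite{CS}, we obtain
\[
\frac{\det A}{y}=\frac{y^2}{4}\iint_{t<\tau}
\frac{(\tau-t)\det(\gamma'(t),\gamma'(\tau))}{|z-t|^3\,|z-\tau|^3}\,dt\,d\tau
+2\det(\varphi_x,c).
\]
The boundary of an unbounded convex polygon turns through at most $\pi$.
So $\det(v_i,v_j)\ge0$ for $i<j$, strictly when $j=i+1$, and $\det A>0$ on $\HH$.

Near an edge, $\varphi$ is smooth in $(x,y^2)$.
On $l_j$ we have $\varphi_x=v_j$, $\varphi_y=0$, and
\[
\frac{\det A}{y}=\frac12\int_\R\frac{|\det(v_j,\gamma'(t))|}{(t-x)^2}\,dt+2\det(v_j,c)>0 .
\]
Near $x_j$, use the corner coordinate $\zeta=\sqrt{z-x_j}$, in which $\varphi$ is smooth and has a critical point at $0$.
The non-smooth terms of $\varphi_x$ and $\varphi_y/y$ are both multiples of $v_j-v_{j-1}$, so their product drops out of the determinant.
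Hence $|z-x_j|\det A/y$ is smooth in $\zeta$, with value $\frac12\det(v_{j-1},v_j)>0$ at $0$.
As $|dz|^2=4|z-x_j|\,|d\zeta|^2$, the metric is smooth and positive definite at the corner.

Finally $\varphi=\varphi_0+O(1)$, where
\begin{equation}\label{EqWedge}
\varphi_0=\tfrac12(|z|+x)\,v_d-\tfrac12(|z|-x)\,v_0+y^2c .
\end{equation}
Choose a linear function $\lambda$ with $\lambda(v_0)<0<\lambda(v_d)$.
Then $\lambda(\varphi)\to+\infty$ as $z\to\infty$, so $\varphi$ is proper.
Given $q\notin\partial\Sigma$, the image of the boundary of a large half-disk therefore winds around $q$ once if $q\in\Sigma$, and zero times otherwise.
Since $\det A>0$, this winding number counts the preimages of $q$.
Since $\varphi$ is open on $\HH$, it follows that $\varphi(\HH)$ also misses $\partial\Sigma$.
Thus $\varphi:\overline\HH\to\Sigma$ is a homeomorphism, and Theorem \ref{ThmMain} is proved. \qed

\section{The cases of no edges and of the half-open strip}\label{SecComplete}

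In this section completeness takes the place of closedness.
We assume that $\Sigma$ satisfies (C)--(F) and that its interior $\Omega$ is convex.
In any conformal coordinate $w$ on $\Omega$, with $A=D_w\varphi$, we have
\begin{equation}\label{EqW}
\triangle\varphi=\nabla\log y\cdot\nabla\varphi,\qquad
g_\Sigma=y^{-1}\det A\,|dw|^2 .
\end{equation}

We use the classical fact \cite{CSS} that \emph{an injective harmonic map $\C\to\R^2$ with positive Jacobian is affine}.
To see it, write the map as $F+\overline G$ with $F,G$ entire.
Then $|G'|<|F'|$, so $G'/F'$ is constant.
The map is thus an affine function of $F$, so $F$ is injective and hence affine.

\begin{lemma}\label{LemRadii}
If $\Omega$ is conformally the unit disk, then almost every radius has finite $g_\Sigma$-length.
\end{lemma}

\begin{proof}
Write $g_\Sigma=e^{2\mu}g_h$, where $g_h$ is the Poincar\'e metric of curvature $-1$.
The Schwarz--Pick lemma, applied to $z$, gives $|\nabla\log y|_h\le1$.

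\emph{Step I: $\triangle_h\mu\le-\frac78$.}
Put $p=y_w/2y$.
Then \eqref{EqW} reads $\varphi_{w\bar w}=\bar p\varphi_w+p\varphi_{\bar w}$, and (F) reads $p_{\bar w}=-2|p|^2$.
Write $\varphi_{ww}=a\varphi_w+b\varphi_{\bar w}$.
Comparing the $\varphi_w$-components of the two expressions for $\varphi_{ww\bar w}$ gives $a_{\bar w}=-|p|^2-|b|^2$.
Since $\partial_w\log(\det A/y)=a-p$, we obtain
\[
\partial_w\partial_{\bar w}\log(\det A/y)=|p|^2-|b|^2\le|p|^2 .
\]
Therefore $\triangle_h\mu\le\frac18|\nabla\log y|_h^2-1\le-\frac78$.
(Compare \cite[\S2.4]{W}.)

\emph{Step II: $|\nabla\mu|_h$ is bounded.}
Consider all pairs $(y,\varphi)$ on the disk in which $y$ is positive and harmonic, and $\varphi$ is an injective solution of the equation in \eqref{EqW} with $\det A>0$.
This class is M\"obius invariant, so it suffices to bound $N=|A^{-1}DA|$ at the origin uniformly over the class.
Note that $N$ is unchanged when $\varphi$ is followed by an affine map.

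We rescale as in Zalcman's lemma \cite{Z}.
Suppose $N_k(0)\to\infty$, and let $w_k$ maximize $(\frac12-|w|)N_k(w)$ on $|w|\le\frac12$.
Pass to the coordinate $N_k(w_k)(w-w_k)$, and normalize so that $\varphi_k(0)=0$ and $A_k(0)=I$.
Now $N_k(0)=1$, and $N_k\le2$ on disks whose radii tend to infinity.
Hence $A_k$ and $A_k^{-1}$ are locally bounded.
By Harnack's inequality, the rescaled coefficients $\nabla\log y_k$ tend to zero locally with all derivatives.
By interior Schauder estimates, a subsequence of $\varphi_k$ converges in $C^2_{\rm loc}$ to a harmonic map on $\C$ with positive Jacobian.
A local diffeomorphism that is a $C^1$ limit of injective maps is injective.
So the limit is affine, which contradicts $N(0)=1$.

\emph{Step III.}
By the first two steps, $f=e^{\epsilon\mu}$ satisfies $\triangle_hf\le-\frac\epsilon2f$ for a small $\epsilon\in(0,1)$.
Its mean $\bar f(\rho)$ over the circle of hyperbolic radius $\rho$ therefore satisfies $(\bar f'\sinh\rho)'\le-\frac\epsilon2\bar f\sinh\rho$.
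Thus $\bar f$ decreases, and integration gives $\bar f'\le-\frac\epsilon2\tanh(\rho/2)\bar f$.
So $\bar f$ decays exponentially, and $\int f\,d\rho<\infty$ along almost every radius.
On such a radius $f$ is bounded, because $\log f$ is Lipschitz.
Its length $\int f^{1/\epsilon}d\rho$ is therefore finite.
\end{proof}

\begin{proposition}\label{PropComplete}
Suppose $(\Sigma,g_\Sigma)$ is a complete metric space.
If $\Sigma$ has no edges, then it is the whole plane and the $g_{ij}$ are constant.
Moreover, $\Sigma$ cannot be a half-open strip $\{0\le\varphi^2<1\}$.
\end{proposition}

\begin{proof}
If there are no edges, every divergent path in $\Omega$ has infinite length.
By Lemma \ref{LemRadii} and uniformization, $\Omega$ is conformally $\C$.
Then $y$ is constant, so $\varphi$ is harmonic and hence affine in $w$.
The claim follows from \eqref{EqW}.

If $\Sigma$ is a half-open strip, double it across its edge, near which $z$ is a local chart, and uniformize the double.
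This identifies $\Sigma$ conformally with $\{|w|<1,\ \operatorname{Im}w\ge0\}$ or with $\{\operatorname{Im}w\ge0\}$.
In the first case every path to the open semicircle has infinite length, which contradicts Lemma \ref{LemRadii} once the half-disk is mapped onto the disk.
In the second case $y$ is a positive harmonic function on a half-plane with zero boundary values, so it is a multiple of $\operatorname{Im}w$.
Then $z$ is a global coordinate, and Lemma \ref{LemLiouville} gives $\varphi^2=Cy^2$.
But $\varphi^2$ is bounded and not zero.
\end{proof}

\section{The asymptotic conditions}\label{SecAsymptotics}

Let $M^4$ be a complete scalar-flat toric K\"ahler manifold of finite topology.
We show that its reduction is convex, that (A1) or (A2) makes it closed, and that the metrics \eqref{EqGeneral} have the stated ends.

\subsection{Closedness of the reduction}

The first lemma is taken as background in \cite{W}.
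For complete Hessian manifolds without boundary, convexity is a theorem of Shima and Yagi \cite{SY}.

\begin{lemma}\label{LemConvex}
The map $\varphi$ identifies the interior of $\Sigma$ with a convex open set $\Omega$, and identifies $\Sigma$ with a relatively open subset of $\overline\Omega$.
There are finitely many edges.
\end{lemma}

\begin{proof}
By the local normal form \cite{De}, $\varphi$ maps a neighborhood of each point of $\Sigma$ homeomorphically onto a disk, a half-disk or a convex sector.
Call a path \emph{straight} if its image is an affinely parameterized segment.
Given a path $q_s$ in the interior, deform the constant path at $q_0$ through straight interior paths $\sigma_s:[0,1]\to\Sigma$ from $q_0$ to $q_s$.
This is possible on a relatively open interval of $s$.
Because the forms $\eta_i$ are closed,
\[
\operatorname{length}(\sigma_s)^2\le\int_0^1|\dot\sigma_s|^2
=\sum_i\big(\varphi^i(q_s)-\varphi^i(q_0)\big)\int_{q|_{[0,s]}}\eta_i ,
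\]
which is bounded.
By completeness the $\sigma_s$ stay in a compact set, so they converge to a straight path at the end of the interval.
By local convexity, a straight path with interior endpoints cannot touch the boundary.
So the deformation continues for all $s$, and $\varphi$ maps the interior bijectively onto a convex set $\Omega$.
By continuity of the inverse, no boundary point is mapped into $\Omega$.
Thus $\overline\Omega$ coincides with the local model near the image of each boundary point, and the first assertion follows.

Let $M^\circ$ be the union of the free orbits, so that $b_1(M^\circ)\le2$.
Deleting the isolated fixed points does not change $H^2(M)$.
The Thom--Gysin sequence $H^1(M^\circ)\to\R^{\{\text{edges}\}}\to H^2(M)$ then bounds the number of edges by $b_2(M)+2$.
\end{proof}

\begin{proposition}[{\it cf.} {\cite[Proposition 6.1]{W}}]\label{PropClosed}
If each end of $M^4$ satisfies (A1) or (A2), then $\Sigma$ is closed.
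\end{proposition}

\begin{proof}
Suppose an edge has a finite endpoint that is not in $\Sigma$.
After a linear change of the fields, $\X^2$ vanishes on the totally geodesic surface $D$ lying over this edge.
Let $t$ be arclength along the edge toward the missing endpoint, and let $f(t)=|\X^1|=|d\varphi^1/dt|>0$.
By completeness $t$ ranges over $[0,\infty)$, and along a horizontal lift $r\to\infty$ and $r\le t+C$.
Since the endpoint is finite, $\int_0^\infty f\,dt<\infty$.
So it is impossible that
\begin{equation}\label{EqLower}
f\ge\kappa\,r^{-a}\quad\text{for large $t$, with }\kappa>0\text{ and }0\le a<1 .
\end{equation}
Condition (A1) gives \eqref{EqLower} at once.
We show that (A2) gives it too.

Choose $a\in(0,1)$ with $a(a+1)\ge2-\epsilon$.
A Killing field $\X$ satisfies $|\nabla_e\nabla\X|\le|\Rm|\,|\X|$ for unit vectors $e$, where we use the operator norm.
Far out along a minimizing geodesic from the base point, the quantity $Q=(a+1)|\X|+r|\nabla\X|$ therefore obeys $Q'\ge-aQ/r$.
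A nonzero Killing field never vanishes together with its derivative.
By compactness of a fixed distance sphere, $Q\ge\kappa r^{-a}$ on the end, with one $\kappa>0$ for all the fields $\X=\X^1+b\X^2$, $b\in\R$.

At a point of $D$, both $\nabla\X^1$ and $\nabla\X^2$ preserve the tangent and normal planes.
The second is zero on the tangent plane and a nonzero skew map on the normal plane.
So we can choose $b$ to make $\nabla\X$ vanish on the normal plane at that point, which yields
\[
(a+1)f+r|f'|\ge\kappa\,r^{-a}.
\]
Now $-f''/f$ is a sectional curvature of $M$.
Thus $k=f'/f$ satisfies $k'+k^2\le8/r(t_1)^2$ on the interval $|t-t_1|\le r(t_1)/2$, for large $t_1$.
Since $k$ does not blow up on this interval in either direction, $|k(t_1)|\le C/r(t_1)$.
Hence $r|f'|\le Cf$, and \eqref{EqLower} follows.

Each of the finitely many edges therefore has its finite endpoints in $\Sigma$.
So $\Sigma\cap\partial\Omega$ is both open and closed in $\partial\Omega$.
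The boundary of a convex planar domain is connected unless the domain is a strip.
Consequently $\Sigma$ is closed, or has no edges, or is a half-open strip, and Proposition \ref{PropComplete} finishes the proof.
\end{proof}

\subsection{The classification of instantons}

\begin{proof}[Proof of Corollary \ref{CorMain}]
By Lemma \ref{LemConvex} and Proposition \ref{PropClosed}, $\Sigma$ is a closed convex polygon with finitely many edges.
It is not compact, by the maximum principle for $y$.
If it has no edges, then $M^4$ is flat by Proposition \ref{PropComplete} and \eqref{EqFour}.
If its boundary is disconnected, it is a strip.
Otherwise Theorem \ref{ThmMain} applies.
The half-plane gives ({\it i}) or ({\it iii}) by \S\ref{SubsecModels}, and parallel rays give ({\it iv}).

There remains the case $\det(v_0,v_d)>0$.
The preimage of a chord joining the two rays is a union of two solid tori with different meridians, so the end is a ray times a lens space.
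With $A=(\varphi_x,\varphi_y)$, formula \eqref{EqFour} reads
\[
g=\frac{\det A}{y}\,|dz|^2+\frac{y}{\det A}\,|A^Td\theta|^2 .
\]
Let $A_0$ and $g_0$ be the same objects for the map $\varphi_0$ of \eqref{EqWedge}, where $c=\beta v_d-\alpha v_0$.
Up to scale, $g_0$ is the model \eqref{EqQuarter}.
For large $|z|$, differentiation gives $|A-A_0|\le Cy/|z|^2$, $|A_0|\le C(1+|c|y)$, and
\[
\frac{\det A_0}{y}
=\det(v_0,v_d)\,\frac{\frac12+\alpha(|z|+x)+\beta(|z|-x)}{|z|}
\ge\kappa\,\frac{|z|+|c|y^2}{|z|^2}.
\]
Therefore
\[
|A_0^{-1}A-I|\le C\,\frac{1+|c|y}{|z|+|c|y^2}
\le C\Big(\frac1{|z|}+\sqrt{\frac{|c|}{|z|}}\Big),
\]
and $|g-g_0|_{g_0}$ obeys the same bound.
So $g$ is asymptotic to $g_0$.
At infinity $\det A/y$ is bounded, and $|\varphi_x|$ is bounded below because $0$ is not in the convex hull of the $v_j$.
Hence $|\X^1|^2+|\X^2|^2=y|A|^2/\det A$ is bounded below, and (A1) holds.

If $c=0$, then $g_0$ is a flat cone on which $|z|$ is proportional to $r^2$, and $g-g_0=O(r^{-2})$.
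Rescaling $z$ by $R$ only replaces $x_j$ by $x_j/R$, so the scaled derivatives decay at the same rate, and $g$ is ALE.
If $c\ne0$, then $g_\Sigma$ is comparable to $|dz|^2$ far out in the sector $|x|<y$, while the orbits have area proportional to $y$.
So $M^4$ contains balls of arbitrarily large radius $\rho$ and volume $O(\rho^3)$, and is not ALE.
This is ({\it v}).
\end{proof}

\begin{thebibliography}{ADN}

\bibitem[Ab]{Ab} M. Abreu, \emph{K\"ahler geometry of toric varieties and extremal metrics}, Internat. J. Math. 9 (1998), 641--651.

\bibitem[AS]{AS} M. Abreu and R. Sena-Dias, \emph{Scalar-flat K\"ahler metrics on non-compact symplectic toric 4-manifolds}, Ann. Global Anal. Geom. 41 (2012), 209--239.

\bibitem[ADN]{ADN} L. Andersson, M. Dahl and G. Nilsson, \emph{On the Geroch conjecture for toric gravitational instantons}, arXiv:2610.41875.

\bibitem[CS]{CS} D. Calderbank and M. Singer, \emph{Einstein metrics and complex singularities}, Invent. Math. 156 (2004), 405--443.

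\bibitem[CSS]{CSS} J. Clunie and T. Sheil-Small, \emph{Harmonic univalent functions}, Ann. Acad. Sci. Fenn. Ser. A I Math. 9 (1984), 3--25.

\bibitem[De]{De} T. Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France 116 (1988), 315--339.

\bibitem[Do1]{Do1} S. Donaldson, \emph{A generalised Joyce construction for a family of nonlinear partial differential equations}, J. G\"okova Geom. Topol. 3 (2009), 1--8.

\bibitem[Do2]{Do2} S. Donaldson, \emph{Constant scalar curvature metrics on toric surfaces}, Geom. Funct. Anal. 19 (2009), 83--136.

\bibitem[G]{G} V. Guillemin, \emph{Kaehler structures on toric varieties}, J. Differential Geom. 40 (1994), 285--309.

\bibitem[J]{J} D. Joyce, \emph{Explicit construction of self-dual 4-manifolds}, Duke Math. J. 77 (1995), 519--552.

\bibitem[S]{S} R. Sena-Dias, \emph{Uniqueness among scalar-flat K\"ahler metrics on non-compact toric 4-manifolds}, arXiv:1908.09789.

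\bibitem[SY]{SY} H. Shima and K. Yagi, \emph{Geometry of Hessian manifolds}, Differential Geom. Appl. 7 (1997), 277--290.

\bibitem[W]{W} B. Weber, \emph{A classification of scalar-flat toric K\"ahler instantons in dimension 4}, arXiv:2104.00892.

\bibitem[W2]{W2} B. Weber, \emph{Regularity and a Liouville theorem for a class of boundary-degenerate second order equations}, arXiv:1912.07270.

\bibitem[WA]{Wa} A. Weinstein, \emph{Generalized axially symmetric potential theory}, Bull. Amer. Math. Soc. 59 (1953), 20--38.

\bibitem[WG]{Wg} G. Weinstein, \emph{On rotating black holes in equilibrium in general relativity}, Comm. Pure Appl. Math. 43 (1990), 903--948.

\bibitem[Z]{Z} L. Zalcman, \emph{A heuristic principle in complex function theory}, Amer. Math. Monthly 82 (1975), 813--817.

\end{thebibliography}

\end{document}
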